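\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\nr{\mathrm{nr}}
\def\LP{\mathrm{LP}}
\def\loc{\mathrm{loc}}
\def\Ima{\operatorname{Im}}
\def\Arg{\operatorname{Arg}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill$\Box$\par\vspace{.1in}}

\title{Sharp bounds for the number of non-real zeros\\
of derivatives of real entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We consider real entire functions, that is, entire functions with real
Taylor coefficients. Let $n_\nr(r,1/g)$ be the number of non-real zeros of
$g$ in $|z|\leq r$, counted with multiplicity, and let
$N_\nr(r,1/g)=\int_0^r n_\nr(t,1/g)\,dt/t$. Otherwise our notation is that
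of Nevanlinna theory \cite{Hay}. Our main result is

\begin{thm}\label{inf}
Let $f$ be a real entire function of infinite order with finitely many
non-real zeros, and let $k\geq 2$. Then
$$
\left(\left\lfloor\frac k2\right\rfloor-o(1)\right)m\left(r,\frac{f'}{f}\right)
\leq N_\nr\left(r,\frac1{f^{(k)}}\right)
\leq (k+o(1))\,m\left(r,\frac{f'}{f}\right)
$$
as $r\to\infty$ outside a set of finite logarithmic measure. For every $k$,
each of the constants $\lfloor k/2\rfloor$ and $k$ is attained by a
function $f$ without zeros.
\end{thm}

The hypotheses imply that $m(r,f'/f)/\log r\to\infty$. So
Theorem~\ref{inf} is a sharp quantitative form of the following result, due
to Bergweiler, Eremenko and Langley \cite{BEL0,BEL} for $k=2$ and to Langley
\cite{La} for $k\geq3$.
\vspace{.1in}

\noindent
{\bf Theorem A} {\em If $f$ and $k$ are as in Theorem~\ref{inf}, then
$f^{(k)}$ has infinitely many non-real zeros.}
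\vspace{.1in}

In terms of the growth of $f$ itself we have

\begin{cor}\label{hyper}
If $f$ and $k$ are as in Theorem~\ref{inf}, then
$\log T(r,f)\leq 4N_\nr(3r,1/f^{(k)})$ for all large $r$, and the exponent
of convergence of the non-real zeros of $f^{(k)}$ equals
$$\limsup_{r\to\infty}\frac{\log\log T(r,f)}{\log r}.$$
\end{cor}

The case $k=2$, $f'/f=g$ of Theorem~\ref{inf} gives

\begin{cor}
If $g$ is a real transcendental entire function, then
$N_\nr(r,1/(g'+g^2))\geq(1-o(1))T(r,g)$ outside a set of finite logarithmic
measure.
\end{cor}

For functions of finite order the method yields the exact minimum. Recall
that $V_{2p}$ consists of the products $\exp(-az^{2p+2})g(z)$ in which
$a\geq0$ and $g$ is real entire, of genus at most $2p+1$, with real zeros
only. One puts $U_{2p}=V_{2p}\setminus V_{2p-2}$ for $p\geq1$, while
$U_0=V_0$ is the Laguerre--P\'olya class $\LP$ of non-zero locally uniform
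limits of real polynomials with real zeros. Let $U_{2p}^*$ be the set of
products of a function in $U_{2p}$ and a non-zero real polynomial. Every
real entire function of finite order with finitely many non-real zeros lies
in one of the classes $U^*_{2p}$.

\begin{thm}\label{fin}
Let $p\geq1$ and $k\geq2$. If $f\in U_{2p}^*$, then $f^{(k)}$ has at least
$2p\lfloor k/2\rfloor$ non-real zeros. For all $p$ and $k$, equality holds
for some $f\in U_{2p}$ without zeros.
\end{thm}

This should be compared with the bounds known before.
\vspace{.1in}

\noindent
{\bf Theorem B} {\em Let $f\in U_{2p}^*$, $p\geq1$, and let $Z_k$ be the
number of non-real zeros of $f^{(k)}$. Then $Z_k\geq 2p$ for $k\geq 2$, and
$\liminf_{k\to\infty}Z_k/k>0$.}
\vspace{.1in}

The first assertion was conjectured by Wiman for $k=2$ and $f\in U_{2p}$.
It was proved in that case by Sheil-Small \cite{SS}, following work of Levin
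and Ostrovskii \cite{LeO} and Hellerstein and Williamson \cite{HW}, and in
general by Edwards and Hellerstein \cite{EH}. The second is the theorem with
which Bergweiler and Eremenko \cite{BE} settled a conjecture of P\'olya;
they also give information on the location of the zeros, which we do not
consider. The history is surveyed in \cite{ES2}, and extensions of
Theorem~A to meromorphic functions may be found in \cite{La2}. We use
neither Theorem~A nor Theorem~B, so we obtain new proofs of both.

From the earlier work we take the Levin--Ostrovskii factorization of
$f'/f$. In place of the Newton function $z-f/f'$, on which
\cite{BEL0,SS} are based, we use the average
$$
X(x+iy)=c\int_{-1}^1f^{(k)}(x+ity)(1+t)^j(1-t)^{j-1}\,dt,
\qquad j=\lfloor k/2\rfloor .
$$
This is the complex gradient of an axially symmetric potential \cite{We}.
It is not holomorphic, but all its zeros have positive index. The quotient
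$X/f^{(k)}$ equals $1$ on the real axis and behaves like $(iyf'/f)^{-j}$
where $f'/f$ is large, so the argument principle forces it to have poles.
For $k=2$ the non-real zeros of $X$ are the non-real points at which the
tangent to the graph of $f$ is a real line. The count is then a relative of
Klein's formula \cite{Kl} connecting the real inflections and the isolated
bitangents of a real algebraic curve.

For infinite order one must also control the regions where $f'/f$ is not
large. Here we pass to limits of differences of subharmonic functions, in
the manner of Eremenko and Sodin \cite{ES1}, and use Hankel determinants
which are a form of the Wronskians of Frank and Weissenborn \cite{FW} and
Steinmetz \cite{St}. The argument needs no assumption on the zeros of $f$,
and the lower bound in Theorem~\ref{inf} will be deduced from

\begin{thm}\label{gen}
Let $f$ be a real entire function of infinite order and let $k\geq2$. There
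is a set $E_0$ of finite logarithmic measure such that, for every
$\varepsilon>0$ and all sufficiently large $r\notin E_0$,
$$
N_\nr(r,1/f^{(k)})\geq(\lfloor k/2\rfloor-\varepsilon)\,m(r,f'/f)
-C_\varepsilon N_\nr(r,1/f),
$$
where $C_\varepsilon$ depends only on $k$ and $\varepsilon$.
\end{thm}

A $k$-fold primitive of $\exp(e^z)$ shows that the last term cannot be
omitted. We do not determine the best $C_\varepsilon$, nor whether the
exceptional sets are necessary.

\section{Preliminaries}

We write $z=x+iy$ and $H=\{z:y>0\}$. The integers $k\geq2$ and
$j=\lfloor k/2\rfloor$ are fixed. The letter $C$ denotes positive constants
which, unless stated otherwise, depend only on $k$.

We need the factorization of \cite{LeO} with one factor of constant sign,
as in the factorization of generalized Nevanlinna functions \cite{DLLS}.

\begin{lem}\label{fact}
If $g$ is a non-constant real entire function, then $g'/g=-\psi\phi$ with
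real meromorphic functions $\psi,\phi$ such that

{\rm (a)} $\psi$ has no zeros or poles in $H$, and $\Ima\psi\geq0$ there;

{\rm (b)} $\phi$ is finite and non-negative on $\R$.
\end{lem}

\begin{pf}
Let $J=\{t\in\R:g'(t)/g(t)>0\}$ and put
$$\psi(z)=\exp\int_J\left(\frac1{t-z}-\frac t{1+t^2}\right)dt,
\qquad z\in H.$$
Then $0\leq\arg\psi\leq\pi$. Since $J$ is a locally finite union of
intervals, $\psi$ extends by reflection to a real meromorphic function
whose sign on $\R$ is opposite to that of $g'/g$. It has a simple pole
where $g'/g$ changes from negative to positive, a simple zero where $g'/g$
changes from positive to negative, and no other zeros or poles. At a real
zero of $g$ the change is of the first kind. Hence $\phi=-g'/(g\psi)$
satisfies (b).
\end{pf}

The poles of $\phi$ are simple, and they are the non-real zeros of $g$.
Properties (a) and (b) persist if a positive constant is moved from one
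factor to the other, and under substitutions $z\mapsto x_0+\rho z$ with
$x_0\in\R$, $\rho>0$. By the Schwarz lemma, (a) implies
\begin{equation}\label{psi}
\left|\frac{\psi'(z)}{\psi(z)}\right|\leq\frac1{|y|},\qquad
\left|\log\left|\frac{\psi(z)}{\psi(i)}\right|\right|
\leq\log\frac{1+|z|^2}{|y|}.
\end{equation}
In particular $y|\psi(x+iy)|$ is non-decreasing and $|\psi(x+iy)|/y$ is
non-increasing for $y>0$, and
\begin{equation}\label{mpsi}
m(r,\psi)+m(r,1/\psi)+m(r,\psi'/\psi)=O(\log r).
\end{equation}
We also recall that a real entire function $g\not\equiv 0$ belongs to $\LP$
if and only if $g'/g$ is holomorphic with non-positive imaginary part in
$H$; see \cite[Ch.~VII, VIII]{Le}.

For a real transcendental entire function $f$ we shall always write
$$h=f^{(k)},\qquad L_l=\frac{f^{(l+1)}}{f^{(l)}}=-\psi_l\phi_l
\quad(0\leq l\leq k),\qquad L=L_0,$$
with factors as in Lemma~\ref{fact}. Note that
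\begin{equation}\label{rec}
L_{l+1}=L_l+L_l'/L_l,
\end{equation}
and that every pole of $\phi_{l+1}$ is a zero or a pole of $\phi_l$.

\begin{lem}\label{growth}
{\rm (i)} If $f\in U_{2p}^*$ with $p\geq1$, then the $\phi_l$ are rational,
and $\phi_0(z)\sim cz^{2d}$ at infinity, with $c>0$ and an integer
$d\geq p$.

{\rm (ii)} If $f$ has finitely many non-real zeros, then
$\log T(r,f)\leq 3T(2r,\phi_0)+O(\log r)$.

{\rm (iii)} If $f$ has infinite order, then $\phi_0$ is transcendental, and
outside a set of finite measure
$$m(r,\phi_l)\leq m(r,\phi_0)+o(T(r,\phi_0)),\qquad
T(r,\phi_l)\leq 3^lT(r,\phi_0).$$
\end{lem}

\begin{pf}
(i) We have $m(r,\phi_l)=O(\log r)$ by (\ref{mpsi}) and the lemma on the
logarithmic derivative. By induction each $\phi_l$ has finitely many poles
and is rational. By (b), $\phi_0(z)\sim cz^{2d}$ with $c>0$ and $d\in\Z$.
According to \cite[Lemma~4]{BE}, the logarithmic derivative of a function
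in $U_{2p}$ has the form $P\psi$, where $\psi$ satisfies (a) and $P$ is a
real polynomial of degree $2p$ with negative leading coefficient. Thus
$L=P\psi+O(1/z)$, and (\ref{psi}) gives $\psi_0/\psi\sim c'z^{2(p-d)}$, with
$c'>0$, in every sector $\varepsilon\leq\arg z\leq\pi-\varepsilon$. The
argument of $\psi_0/\psi$ stays in $[-\pi,\pi]$. If $d<p$, that of
$z^{2(p-d)}$ crosses an odd multiple of $\pi$ in $H$, a contradiction.

(ii) Let the poles of $\phi_0$ lie in $|z|<r_0$, and let $A$ be the maximum
of $|\phi_0|$ on $r_0\leq|z|\leq r$. Then
$\log A\leq3T(2r,\phi_0)+O(\log r)$. Integrating $L$ from $ir_0$ to $ir$ and
then along $|z|=r$, we find from (\ref{psi}) that
$\log^+|f(re^{i\theta})|=O(Ar^2\log(2/|\sin\theta|))$. So
$T(r,f)=O(Ar^2)$.

(iii) If $\phi_0$ were rational, $f$ would have finite order by (ii).
Further, (\ref{mpsi}) and (\ref{rec}) give
$m(r,\phi_{l+1})\leq m(r,\phi_l)+m(r,\phi_l'/\phi_l)+O(\log r)$, while
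$N(r,\phi_{l+1})\leq N(r,\phi_l)+N(r,1/\phi_l)$ for $r\geq 1$. Now use
induction and the lemma on the logarithmic derivative.
\end{pf}

A function $g$ is $\delta$-subharmonic if it is locally a difference of
subharmonic functions. We denote its Riesz charge $\Delta g/2\pi$ by $[g]$,
and identify functions which agree almost everywhere. Convergence in
measure is understood locally and with respect to area.

\begin{lem}\label{comp}
Let $g_m$ be $\delta$-subharmonic in a domain. Suppose that the negative
parts $g_m^-$ are bounded in $L^1_\loc$ and that the measures $[g_m]^+$ are
locally uniformly bounded. Then along a subsequence either $g_m\to+\infty$
in measure, or there is a $\delta$-subharmonic $g$ such that $g_m\to g$ and
$\nabla g_m\to\nabla g$ in $L^1_\loc$, and $[g_m]\to[g]$ weakly.
\end{lem}

Indeed, on a relatively compact subdomain, $g_m$ is the sum of the
logarithmic potential of $[g_m]^+$ and a superharmonic function. The
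potentials are bounded in $L^1$, so the superharmonic terms are locally
uniformly bounded below. The compactness theorems for subharmonic functions
\cite[Thms 3.2.12, 3.2.13]{Ho} now apply to both terms.

\section{The auxiliary function}

Let $\kappa(t)=c(1+t)^j(1-t)^{j-1}$, with $c$ chosen so that
$\int_{-1}^1\kappa=1$. For a real entire function $h\not\equiv0$ put
$$X(z)=\int_{-1}^1h(x+ity)\kappa(t)\,dt,\qquad R=X/h.$$
Then $X=h$ on $\R$ and $X(\bar z)=\overline{X(z)}$. The construction
commutes with the substitutions $z\mapsto x_0+\rho z$. Since
$\kappa(t)-\kappa(-t)=2ct(1-t^2)^{j-1}$, integration by parts gives
\begin{equation}\label{dbar}
\bar\partial X=\frac c2\int_{-1}^1h'(x+ity)(1-t^2)^j\,dt
=\frac{j}{2iy}\,(X-\overline X).
\end{equation}
Hence $|\bar\partial X|\leq j|X|/|y|$. We recall the similarity principle
\cite[Ch.~III]{Ve}: if $Y$ is Lipschitz in a disc, $\bar\partial Y=aY$ with
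$a$ bounded, and ${\cal C}a=a*(1/\pi z)$ is the Cauchy transform, then
${\cal C}a$ is continuous and $Y\exp(-{\cal C}a)$ is holomorphic. It follows
that {\em the non-real zeros of $X$ are isolated and have positive index.}

\begin{lem}\label{index}
{\rm (i)} In a neighbourhood of $\R$ from which the real zeros of $h$ are
removed, $R$ has a continuous logarithm which vanishes on the real axis and
is bounded near each removed point.

{\rm (ii)} If $h\in\LP$, then $R\neq0,\infty$ in $H$.

{\rm (iii)} If $h$ is a polynomial with only real zeros, then
$\arg R(x+iy)\to0$ as $y\to+\infty$, for each fixed $x$.
\end{lem}

In (iii) and below, $\log R$ and $\arg R$ refer to the branch in (i) and its
continuation.
\vspace{.1in}

\begin{pf}
Let $X_d,R_d$ correspond to $h=z^d$. Then $X_d$ is a homogeneous polynomial
of degree $d$ in $z,\bar z$, equal to $x^d$ on $\R$. As its non-real zeros
are isolated, it has none. Its winding number $\iota$ on the unit circle is
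at most $d$, since $z^dX_d$ agrees there with a polynomial in $z$ of degree
at most $2d$. Also $X_1=x+iy/(2j+1)$ has winding number $1$.

If $h(z)\sim b(z-a)^d$ at a real point $a$, then
$X(z)=bX_d(z-a)+O(|z-a|^{d+1})$. If $h$ is a monic polynomial of degree $d$,
then $X=X_d+O(|z|^{d-1})$ at infinity, so the indices of the zeros of $X$
add up to $\iota$. Choosing $h$ with $d$ simple real zeros we get
$\iota\geq d$. Hence $\iota=d$.

Thus $R_d$, which depends only on $\arg z$ and equals $1$ on
$\R\setminus\{0\}$, has winding number $0$. By symmetry its argument has
increment $0$ on each of the upper and lower semicircles. This gives (i).

If $h$ is a polynomial with only real zeros, these account for the whole
index of $X$, so $X\neq0$ in $H$. This passes to limits, because a zero of
positive index survives small perturbations, and (ii) follows. Finally, for
such a polynomial of degree $d$ we have $\log R-\log R_d\to0$ at infinity,
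and $\log R_d(i)$ is real because $R_d(-\bar z)=\overline{R_d(z)}$. This
gives (iii).
\end{pf}

From now on $h=f^{(k)}$.

\begin{lem}\label{point}
Suppose that at a non-real point we have $|L_l'/L_l|\leq D$ for
$0\leq l<k$, where $D\geq1/|y|$. Then at this point
$$|f^{(l)}/f|\leq C(|L|+D)^l\quad(l\leq k),\qquad
|X/f|\leq C|y|^{-j}(|L|+D)^{k-j}.$$
If also $|L|\geq D$, then
$$\frac hf=L^k\left(1+O\left(\frac D{|L|}\right)\right),\qquad
\frac Xf=\frac{\gamma L^{k-j}}{(iy)^j}
\left(1+O\left(\frac D{|L|}\right)\right).$$
Here $\gamma>0$ and the implied constants depend only on $k$.
\end{lem}

\begin{pf}
By (\ref{rec}), $|L_l-L|\leq kD$ for $l\leq k$, and
$f^{(l)}/f=L_0\cdots L_{l-1}$. The polynomial $\kappa$ has degree $2j-1$,
and it vanishes to order $j-1$ at $1$ and to order $j$ at $-1$. So $2j$
integrations by parts give
$$X(z)=\gamma\,\frac{f^{(k-j)}(z)}{(iy)^j}
+O\left(\sum_{m=1}^j\frac{|f^{(k-j-m)}(z)|}{|y|^{j+m}}\right),
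\qquad\gamma=c\,2^j(j-1)!,$$
where we used $|f^{(l)}(\bar z)|=|f^{(l)}(z)|$. All the assertions follow.
\end{pf}

We may therefore fix $K>k$, depending only on $k$, such that
\begin{equation}\label{K}
\left|\frac{R\,(iyL)^j}{\gamma}-1\right|\leq\frac12\quad\mbox{if}\quad
|yL|\geq K\quad\mbox{and}\quad
\max_{l<k}\left|\frac{L_l'}{L_l}\right|\leq\frac2{|y|}.
\end{equation}
The next lemma carries the argument of $R$ down to the real axis, however
dense the real zeros of $f$ may be. We write $\Arg$ for the principal value
and put
$$\Theta=\arg R+j\Arg(iyL).$$

\begin{lem}\label{cut}
There is $\varepsilon_0\in(0,1/2)$, depending only on $k$, with the
following property. Let $f$ be real, entire and transcendental, let
$x_0\in\R$, and suppose that $|\phi_l'/\phi_l|\leq1/\rho$ in
$|z-x_0|<\rho$ for $0\leq l\leq k$. Then on the rectangle
$$\Pi=\{z:|x-x_0|\leq\rho/2,\ 0<y\leq\varepsilon_0\rho\}$$
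we have $R\neq0,\infty$ and
\begin{equation}\label{cut1}
\bigl|\log R+j\log(1+|yL|)\bigr|\leq C.
\end{equation}
Moreover, $|\Theta|\leq\pi/6$ at all points of $\Pi$ where $|yL|\geq2K$.
\end{lem}

\begin{pf}
We first show that
\begin{equation}\label{LPcase}
|\Theta(z)|\leq\pi/6\quad\mbox{if}\quad f\in\LP,\quad z\in H,\quad
|yL(z)|>K.
\end{equation}
A polynomial with real zeros has $|yL|\leq\deg f$. So here $h\not\equiv0$,
and $\Theta$ is defined and continuous in $H$ by Lemma~\ref{index}(ii). If
$f$ is a polynomial, then the functions $-L_l$, $l<k$, satisfy (a). By
(\ref{psi}), the hypotheses of (\ref{K}) then hold on the vertical ray going
up from $z$. On this ray $\Theta$ stays within $\pi/6$ of $2\pi\Z$, and it
tends to $0$ by Lemma~\ref{index}(iii), since $iyL\to\deg f$. This proves
(\ref{LPcase}) for polynomials. In general we approximate $f$ by polynomials
with real zeros. The corresponding functions $R$, and so their logarithms,
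converge uniformly on a segment joining $z$ to a real point where $h\neq0$.

Now let $f$ be as in the lemma. We may take $x_0=0$ and $\rho=1$. In the
upper half of the unit disc we have $h\neq0$ and $|L_l'/L_l|\leq2/y$, so
(\ref{K}) applies wherever $|yL|\geq K$. Since $|\Arg(-i\psi_0)|\leq\pi/2$
and $|\Arg\phi_0|\leq y$, the function
\begin{equation}\label{Arg}
\Arg(iyL)=\Arg(-i\psi_0)+\Arg\phi_0
\end{equation}
is continuous there.

Consider any sequence of such functions $f_m$ and of points
$z_m=x_m+iy_m$ with $|x_m|\leq3/4$, $y_m\to0+$ and $|y_mL(z_m)|\leq2K$. For
$l=0$ or $l=k$ put
$$g_m(\zeta)=f_m^{(l)}(x_m+y_m\zeta)/|f_m^{(l)}(z_m)|.$$
Then $g_m'/g_m=-\Psi_m\Phi_m$, where $\Psi_m$ satisfies (a) and
$\Phi_m(\zeta)=\phi_l(x_m+y_m\zeta)/\phi_l(x_m)$ tends to $1$ locally
uniformly in $\C$. The numbers $\Psi_m(i)$ are bounded, by (\ref{rec}).
Integrating from $i$ and using (\ref{psi}), we see that on each compact set
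$\log|g_m|$ is at most a constant multiple of $\log(2+1/|\Ima\zeta|)$. This
majorant is integrable, so by the sub-mean value property the $g_m$ are
locally bounded. Along a subsequence they converge, for both values of $l$.
The limits have modulus $1$ at $i$, and they belong to $\LP$ by the
criterion recalled after (\ref{mpsi}).

Taking $l=k$ and using Lemma~\ref{index}(ii), we find that $R(z_m)$ has a
finite non-zero limit along this subsequence. Together with (\ref{K}), this
shows that for some $\varepsilon_0$ independent of $f$ we have $R\neq0$
whenever $|x|\leq3/4$ and $0<y\leq\varepsilon_0$. If now $|x_m|\leq1/2$,
then $\log R(z_m)$ may be computed along a segment joining $\zeta=i$ to a
real point at which the limit of $g_m$ is not zero. So $\log R(z_m)$
converges to the corresponding value for the limit function. If moreover
$|y_mL(z_m)|=2K$, then (\ref{LPcase}) applies to the limit obtained with
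$l=0$. Hence, after decreasing $\varepsilon_0$, we have on $\Pi$
$$|\log R|\leq C\ \mbox{ where }\ |yL|\leq2K,\qquad
|\Theta|<1\ \mbox{ where }\ |yL|=2K.$$

Finally let $z\in\Pi$ and $|yL(z)|\geq2K$. If $f(x)\neq0$, move vertically
down from $z$ until $|yL|=2K$. On the way $\Theta$ stays within $\pi/6$ of
$2\pi\Z$, by (\ref{K}), so $|\Theta(z)|\leq\pi/6$. If $f(x)=0$, the same
bound holds directly when $|yL(z)|=2K$, and by continuity otherwise. With
(\ref{K}) it gives (\ref{cut1}) at $z$.
\end{pf}

\section{Proof of Theorem \ref{fin}}\label{finpf}

Let $f\in U_{2p}^*$ and let $d\geq p$ be as in Lemma~\ref{growth}(i). Take
$r$ large with $h(\pm r)\neq0$. Since the $\phi_l$ are rational, there is
$A\geq2$, independent of $r$, such that $|\phi_l'/\phi_l|\leq A/r$ for
$|z|\geq r/2$. So Lemma~\ref{cut} applies with $x_0=\pm r$ and $\rho=r/A$.

Traverse the upper semicircle $S$ from $r$ to $-r$, and let $z_+$ and $z_-$
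be, in this order, its points of height $\varepsilon_0\rho$. The two end
arcs lie in the rectangles of Lemma~\ref{cut}. On the middle arc,
(\ref{psi}) shows that $|yL|$ is at least a constant multiple of $r^{2d}$.
Hence $R\,(iyL)^j\to\gamma$ uniformly there as $r\to\infty$, by
Lemma~\ref{point} with $D=1/y+A/r$.

Let $\theta_\pm$ be the values of $\Arg(iyL)$ at $z_\pm$. The argument of
$\phi_0$ increases by $2\pi d$ along $S$. So by (\ref{Arg}) that of $iyL$
increases by $\theta_--\theta_++2\pi d$ along the middle arc. The increments
of the argument of $R$ along the three arcs are therefore
$$\Theta(z_+)-j\theta_+,\qquad -j(\theta_--\theta_++2\pi d)+o(1),\qquad
j\theta_--\Theta(z_-),$$
where $|\Theta(z_\pm)|\leq\pi/6$. Their sum is a multiple of $2\pi$, since
$R(\pm r)=1$, and so it equals $-2\pi jd$.

Along $[-r,r]$, with small indentations into $H$ at the zeros of $h$, the
increment is $0$ by Lemma~\ref{index}(i). The zeros of $X$ in $H$ have
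positive index, so $h$ has at least $jd\geq jp$ zeros in $H$, and as many in
the lower half-plane.

For the case of equality let $Q$ be a real monic polynomial of degree $2p$
whose critical points are real and simple. Then $Q$ has $p$ local minima and
$p-1$ local maxima. For $A>0$ the function $f=e^{AQ}$ belongs to $U_{2p}$,
and $f^{(k)}$ has $k(2p-1)$ zeros. At a critical point $a$,
\begin{equation}\label{herm}
f(a+\zeta/\sqrt A)/f(a)\to\exp(Q''(a)\zeta^2/2),\qquad A\to\infty.
\end{equation}
The $k$-th derivative of the limit has $k$ simple zeros, those of a rescaled
Hermite polynomial. At a maximum they are real. At a minimum they lie on the
imaginary axis, and exactly $2j$ of them are non-real. By Hurwitz's theorem
and symmetry, $f^{(k)}$ has exactly $2pj$ non-real zeros when $A$ is large.
\hfill$\Box$

\section{Proof of Theorems \ref{gen} and \ref{inf}}

Let $f$ be a real entire function of infinite order. Let $\mu$ and $\nu$ be
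the counting measures of the non-real zeros of $h$ and of $f$, and let
$\omega$ be the sum of the counting measures of all zeros and poles of
$\phi_0,\ldots,\phi_k$. Multiplicities are counted throughout. Let $\sigma$
be the mean over $|a|=1$ of the counting measures of the $a$-points of
$\phi_0$. Then
\begin{equation}\label{cartan}
\sigma-\nu\leq[\log^+|\phi_0|]\leq\sigma.
\end{equation}
Let $\Omega_0=\{z:|x|<1,\ |y|<1\}$. Fix a continuous $\chi\geq0$ with
compact support in $\Omega_0$ such that the translates
$\chi_q(z)=\chi(z-q)$, $q\in\Z+i\Z$, have sum $1$.

\begin{lem}\label{local}
Let $M\geq2$, let $q\in\Z+i\Z$ with $|q|\leq M$, and put
$\Omega=q+\Omega_0$. Let $E\subset\C$ have at most $M$ points and put
$d(z)=\min\{1,\mathrm{dist}(z,E)\}$. Suppose that for $0\leq l\leq k$
$$\frac1M\leq|\psi_l(i)|\leq1,\qquad
\left|\frac{\phi_l'(z)}{\phi_l(z)}\right|\leq\frac M{d(z)}
\quad(|z-q|\leq3).$$
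Then for every $\varepsilon>0$
$$\int\chi_q\,d\mu\geq j\int\chi_q\,d\sigma
-\varepsilon(\sigma+\omega)(\Omega)-C_\varepsilon(\nu(\Omega)+\log M),$$
where $C_\varepsilon$ depends only on $k$ and $\varepsilon$.
\end{lem}

We postpone the proof to \S\ref{localpf}.
\vspace{.1in}

\noindent{\em Proof of Theorem \ref{gen}.}
Normalize so that $|\psi_l(i)|=1$, and put
$$T_*(r)=\sum_{l=0}^kT(r,\phi_l),\quad
\tau(r)=\frac{T_*(r)-T_*(1)}{\log r},\quad
\eta=\tau(r)^{-1/5},\quad\delta=\eta^2.$$
The function $\tau$ is non-decreasing by convexity, and tends to infinity by
Lemma~\ref{growth}(iii). Borel's growth lemma gives
$\tau(re^{2\eta})\leq2\tau(r)$ outside a set of finite logarithmic measure.
Using Lemma~\ref{growth}(iii) again, we obtain such a set $E_0$ outside
which
\begin{equation}\label{borel}
T_*(re^{2\eta})\leq CT,\qquad\mbox{where }T=T(r,\phi_0).
\end{equation}
Let $r\notin E_0$ be large, and write $\tau=\tau(r)$. Then $T$ is comparable
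to $\tau\log r$.

Let $a$ run through the zeros and poles of the $\phi_l$ in $|z|<re^\eta$. By
(\ref{borel}) there are at most $CT/\eta$ of them, and the differentiated
Poisson--Jensen formula gives
\begin{equation}\label{PJ}
\left|\frac{\phi_l'(z)}{\phi_l(z)}\right|\leq\frac{CT}{\eta^2r}
+\sum_a\frac2{|z-a|},\qquad|z|\leq r.
\end{equation}
For $1\leq t\leq r$ put, with a sufficiently large $C$,
$$M(t)=C\left(\frac{Tt}{\eta^2r}+\sum_a\min\left\{1,\frac t{|a|}\right\}
+\frac1{\delta^2}\right).$$
Then $\int_1^rM(t)\,dt/t\leq C(\eta^{-2}T+\delta^{-2}\log r)\leq
C\tau^2\log r$. By concavity of the logarithm,
\begin{equation}\label{logM}
\delta^{-2}\int_1^r\log M(t)\,\frac{dt}t\leq C\tau^{4/5}\log\tau\,\log r=o(T).
\end{equation}

Let $t_*$ be the largest power of $2$ not exceeding $t$, and put
$c_t=t_*|\psi_0(it_*)|$. By (\ref{psi}), $1\leq c_t\leq t^2$ and
$1\leq c_{2t}/c_t\leq4$. We apply Lemma~\ref{local} to the function
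$f(\delta t\zeta)$. For $l=0$ we use the factors
$\delta t\,\psi_0(\delta t\zeta)/c_t$ and $c_t\phi_0(\delta t\zeta)$; by
(\ref{psi}) the modulus of the first at $\zeta=i$ lies in $[\delta^2,1]$.
For $l\geq1$ we normalize this modulus to be $1$. By (\ref{PJ}) the
hypotheses hold with $M=M(t)$ and $E=\{a/(\delta t):|a|<2t\}$, for every $q$
with $|q|\leq\delta^{-1}-3$.

Let $A(t,c)$ be the mean over $|b|=1$ of the number of $b$-points of
$c\phi_0$ in $|z|\leq t$, and let $\omega(t)=\omega(\{|z|\leq t\})$. No point
lies in more than four of the squares $q+\Omega_0$, so summation over $q$
gives
\begin{equation}\label{sum}
\begin{split}
n_\nr(t,1/h)\geq{}& jA((1-5\delta)t,c_t)
-4\varepsilon\bigl(A(t,c_t)+\omega(t)\bigr)\\
&-CC_\varepsilon\bigl(n_\nr(t,1/f)+\delta^{-2}\log M(t)\bigr).
\end{split}
\end{equation}
We apply Cartan's identity
$\int_{t_1}^{t_2}A(t,c)\,dt/t=T(t_2,c\phi_0)-T(t_1,c\phi_0)$ on each of the
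$O(\log r)$ intervals where $c_t$ is constant. Since
$|T(t,c\phi_0)-T(t,c'\phi_0)|\leq|\log(c/c')|$, we get
$$\int_1^rA(\alpha t,c_t)\,\frac{dt}t=T(\alpha r,\phi_0)+O(\log r),$$
uniformly for $1/2\leq\alpha\leq1$. By convexity and (\ref{borel}),
$T-T((1-5\delta)r,\phi_0)\leq C\delta T/\eta=o(T)$. Also
$\int_1^r\omega(t)\,dt/t\leq CT$. Integrating (\ref{sum}) with respect to
$dt/t$ and using (\ref{logM}), we conclude that
$$N_\nr(r,1/h)\geq(j-C\varepsilon-o(1))T-CC_\varepsilon N_\nr(r,1/f).$$
Since $m(r,f'/f)\leq(1+o(1))T$ by (\ref{mpsi}), and $\varepsilon$ is
arbitrary, the theorem follows.
\hfill$\Box$
\vspace{.1in}

\noindent{\em Proof of Theorem \ref{inf}.}
Here $N_\nr(r,1/f)=O(\log r)$ and $m(r,f'/f)=T(r,\phi_0)+O(\log r)$, with
$\phi_0$ transcendental. So the lower bound follows from
Theorem~\ref{gen}. The product $\Phi=\phi_0\cdots\phi_{k-1}$ has no real
poles, and has the same non-real zeros and poles as $h/f$. Hence
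$N_\nr(r,1/h)\leq m(r,\Phi)+O(\log r)$, and Lemma~\ref{growth}(iii) gives the
upper bound.

If $f=\exp(A\cos z)$, then $h/f$ is a trigonometric polynomial with $2k$
zeros per period. For large $A$ exactly $2j$ of them are non-real, by
(\ref{herm}) with $Q=\cos$. So $N_\nr(r,1/h)\sim2jr/\pi$, while
$m(r,f'/f)\sim2r/\pi$. If $f=\exp(z+e^z)$, then $h/f=P(e^z)$, where $P$ has
degree $k$ and all its $k+1$ coefficients are positive. So
$N_\nr(r,1/h)\sim kr/\pi$, while $m(r,f'/f)\sim r/\pi$.
\hfill$\Box$
\vspace{.1in}

To deduce Corollary~\ref{hyper}, apply the lower bound at a non-exceptional
point of $[2r,3r]$ and use Lemma~\ref{growth}(ii). In the other direction,
the upper bound and the lemma on the logarithmic derivative, applied at a
suitable point of $[r,2r]$, give $N_\nr(r,1/h)=O(\log(rT(2r,f)))$.

\section{Proof of Lemma \ref{local}}\label{localpf}

Put $D=D(z)=2M/\min\{d(z),|y|\}$. By (\ref{psi}), the hypotheses and
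Cauchy's estimates for $L_l'/L_l$, we have on $\Omega$, for $0\leq l\leq k$,
\begin{equation}\label{D}
\bigl|\log|\psi_l|\bigr|\leq C\log D,\qquad|L_l'/L_l|\leq D,\qquad
|L_l^{(m)}/L_l|\leq C_mD^m.
\end{equation}
The integral of $d^{-1/2}$ over any horizontal segment of length $2$ is at
most $CM$. By concavity, that of $\log(1/d)$ is at most $C\log M$. In
particular
\begin{equation}\label{intD}
\|\log D\|_{L^1(\Omega)}\leq C\log M.
\end{equation}
We begin by replacing $R$ with a meromorphic function.

\begin{lem}\label{mero}
If $q$ is real, there is a meromorphic function $F$ on $\Omega$ such that
$[\log|F|]\geq-\mu$ and
$\bigl\|\log|F|-\log|R|\bigr\|_{L^1(\Omega)}\leq C\log M$.
\end{lem}

\begin{pf}
Lemma~\ref{cut} applies at each real $x_0\in\Omega\setminus E$ with
$\rho=d(x_0)/(2M)$. Put $b(x)=\varepsilon_0d(x)/(4M)$. Then
$$\lambda=\log R+j\log^+|\phi_0|$$
is defined for $0<|y|\leq2b(x)$, and $|\lambda|\leq C\log D=C\log(2M/|y|)$
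there, by (\ref{cut1}) and (\ref{D}). Let
$\beta=\min\{1,(2-|y|/b(x))^+\}$, with $\beta=0$ where $b(x)=0$, and put
$\widetilde R=Re^{-\beta\lambda}$, where $\beta\lambda=0$ if $\beta=0$. For
$|y|<b(x)$ we have $\widetilde R=\max\{1,|\phi_0|\}^{-j}$. So
$\widetilde R$ extends as a non-vanishing Lipschitz function near each real
point outside $E$. Almost everywhere,
$$a:=\frac{\bar\partial\widetilde R}{\widetilde R}
=(1-\beta)\frac{\bar\partial X}X-j\beta\,\bar\partial\log^+|\phi_0|
-\lambda\,\bar\partial\beta.$$
The first term vanishes for $|y|<b(x)$ and has modulus at most $j/|y|$, by
(\ref{dbar}). The other two vanish for $|y|>2b(x)$ and have modulus at most
$Cb(x)^{-1}\log(1/b(x))$. Hence
$$\|a\|_{L^1(\Omega)}\leq C\int_{q-1}^{q+1}\log\frac1{b(x)}\,dx\leq C\log M.$$
Extend $a$ by zero outside $\Omega$ and put
$F=\widetilde R\exp(-{\cal C}a)$. The $L^1(\Omega)$ norms of ${\cal C}a$ and
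$\beta\lambda$ are at most $C\log M$, which gives the stated estimate.

Off the real axis $a$ is locally bounded, and $Fh$ is holomorphic by the
similarity principle. Near any real point,
$\log\widetilde R=(1-\beta)\log R-j\beta\log^+|\phi_0|$ is bounded, by
Lemma~\ref{index}(i), and locally Lipschitz except possibly at that point.
So $\bar\partial\log\widetilde R=a$ in the sense of distributions in a full
neighbourhood, and $\log\widetilde R-{\cal C}a$ is holomorphic there. Thus
$F$ has no real zeros or poles, and $[\log|F|]\geq-\mu$.
\end{pf}

Suppose now that Lemma~\ref{local} is false for some $\varepsilon>0$. Take a
sequence of counterexamples in which the constant $C_\varepsilon$ tends to
infinity, and put $n=(\sigma+\omega)(\Omega)$. Then
\begin{equation}\label{small}
\nu(\Omega)+\log M=o(n),\qquad n\to\infty.
\end{equation}
We use $n$ also as a label for the terms of the sequence, and pass to
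subsequences freely. Limits are taken on $\Omega_0$, after translation by
$-q$. We may assume that $q$ is either always real or always non-real, and
we put $I=(-1,1)$ in the first case and $I=\emptyset$ in the second.

With $\Phi=\phi_0\cdots\phi_{k-1}$ we have $[\log|\Phi|]=\mu-\nu$ off the
real axis, so $\mu\leq\omega+\nu$. We may thus assume that
$\mu/n\to\hat\mu$ and $\sigma/n\to\hat\sigma$ weakly. Then
$\int\chi\,d\hat\mu\leq j\int\chi\,d\hat\sigma-\varepsilon$, and we shall
reach a contradiction by proving that
\begin{equation}\label{goal}
\hat\mu\geq j\hat\sigma.
\end{equation}

Define the $\delta$-subharmonic functions
$$u_n=\frac{\log^+|\phi_0|}n,\qquad v_n=ku_n-\frac{\log|\Phi|}n,\qquad
w_n=v_n-ju_n-\frac{\log|F|}n,$$
except that $w_n=0$ if $I=\emptyset$. By (\ref{D}), (\ref{intD}),
(\ref{small}) and Lemma~\ref{mero}, up to terms which tend to $0$ in $L^1$
we have
$$u_n=\frac{\log^+|L|}n,\qquad v_n=ku_n-\frac{\log|h/f|}n,\qquad
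w_n=(k-j)u_n-\frac{\log|X/f|}n,$$
the last when $I\neq\emptyset$. So Lemma~\ref{point} provides functions
$e_n\geq0$, tending to $0$ in $L^1$, such that
\begin{equation}\label{disj}
v_n,w_n\geq-e_n,\qquad\mbox{and}\qquad
|v_n|+|w_n|\leq e_n\ \mbox{ where }\ u_n\geq e_n.
\end{equation}
The charges $[u_n]$ and $[v_n]$ have bounded total variation, and
$[u_n]\to\hat\sigma$ by (\ref{cartan}). If $I\neq\emptyset$, then
$[w_n]\leq[v_n]-j[u_n]+\mu/n$. Thus Lemma~\ref{comp} applies to all three
sequences.

We may assume that $\hat\sigma\neq0$. Then either $u_n\to u\equiv+\infty$ in
measure, or $u_n$ converges to a subharmonic function $u\geq0$ with
$[u]=\hat\sigma$. In both cases $\{u>0\}$ has positive area, and on this set
$v_n,w_n\to0$ in measure, by (\ref{disj}). Hence $v_n\to v$ and $w_n\to w$
in $L^1_\loc$, where $v,w$ are non-negative $\delta$-subharmonic functions
vanishing almost everywhere on $\{u>0\}$. In the limit,
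\begin{equation}\label{rel}
\begin{array}{ll}
\hat\mu=k\hat\sigma-[v]&\mbox{on }\Omega_0\setminus I,\\[3pt]
\hat\mu\geq j\hat\sigma-[v]+[w]\quad&\mbox{on }\Omega_0,\mbox{ if }
I\neq\emptyset.
\end{array}
\end{equation}
If $u\equiv+\infty$, then $v=w=0$ and (\ref{goal}) follows. So we assume
from now on that $u$ is subharmonic. The next lemma will bound $[v]$ away
from $I$.

\begin{lem}\label{hankel}
Let $G$ be a component of $\Omega_0\setminus I$ with $\hat\sigma(G)>0$, and
let $s\geq k$ be an integer. There is a subharmonic function $\Lambda_s$ in
$G$ such that
$$g_s=su-(s-k+1)v-\Lambda_s$$
is non-negative, and vanishes almost everywhere on $\{\nabla u\neq0\}$.
\end{lem}

\begin{pf}
Constants may now depend on $s$. Apply Lemma~\ref{comp} to $-n^{-1}\log|L|$
in $G$. Since $u\not\equiv0$ in $G$, we obtain $n^{-1}\log|L|\to\ell$ with
$\ell^+=u$, and $L'/(nL)\to2\partial\ell$ in $L^1_\loc$. On a disc $B$ with
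$\overline B\subset G$ write $L'/L=\sum\pm(z-a)^{-1}+A$, where the sum has
at most $n$ terms and $A$ is holomorphic. Then $\|A\|_{L^1(B)}=O(n)$, so
each derivative of $A$ is locally $O(n)$. For $m\geq1$,
$$\iint_B\left(\sum|z-a|^{-m-1}\right)^{3/(2m+2)}dx\,dy
\leq\sum\iint_B|z-a|^{-3/2}\,dx\,dy=O(n).$$
It follows that $n^{-m-1}(L'/L)^{(m)}\to0$ in measure for $m\geq1$. Hence
$L^{(m)}/(n^mL)\to(2\partial\ell)^m$ in measure.

Put $c_m=L^{(m)}/m!$ and $W=\det(c_{a+b})_{0\leq a,b<s}$. Then
$$\frac W{n^{s(s-1)}L^s}\to(2\partial\ell)^{s(s-1)}
\det\left(\frac1{(a+b)!}\right)_{0\leq a,b<s}$$
in measure. The last determinant is not zero: after row $a$ is multiplied by
$(a+s-1)!$, column $b$ is a monic polynomial in $a$ of degree $s-1-b$, and
we have a Vandermonde determinant. The set $\{\nabla u\neq0\}$ has positive
area in $G$, and almost everywhere on it $\ell=u>0$, $\partial\ell\neq0$ and
$v=0$. Thus $n^{-1}\log|W|\to su$ in measure on this set.

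By (\ref{D}), $|W|\leq CD^{s^2}|L|^s$. The poles of $W$ off the real axis
are zeros of $f$ and have order at most $s^2$. By (\ref{small}) and
Lemma~\ref{comp}, $n^{-1}\log|W|$ converges in $L^1_\loc(G)$ to a
subharmonic function $\Lambda_s\leq su$. We have shown that $g_s=0$ on
$\{\nabla u\neq0\}$ and $g_s\geq0$ on $\{u>0\}$.

To treat the set $\{u=0\}$, put $f_m=f^{(m)}/(m!f)$. The equation $f'=Lf$
gives
\begin{equation}\label{row}
\sum_{l=0}^{k-1}f_lc_{m-l}=(m+1)f_{m+1}-\sum_{l=k}^mf_lc_{m-l},
\qquad m\geq k-1.
\end{equation}
For $l\geq k$, the quotient $f^{(l)}/h$ is a polynomial in $L_k$ and its
derivatives. So by (\ref{rec}) and (\ref{D}) the right side of (\ref{row})
has modulus at most $|h/f|(|L|+D)^C$ when $m\leq2s-2$. For each
$a\geq k-1$, replace row $a$ of the matrix $(c_{a+b})$ by the sum over
$0\leq l<k$ of $f_l$ times the original row $a-l$. As $f_0=1$, the
determinant is unchanged, and the entries of these $s-k+1$ rows are now
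given by (\ref{row}). Therefore
$$|W|\leq|h/f|^{s-k+1}(|L|+D)^C.$$
On $\{u=0\}$ this gives $\Lambda_s\leq-(s-k+1)v$, as required.
\end{pf}

We now complete the proof of (\ref{goal}). Let $\lambda$ be one of the
countably many charges $\hat\mu$, $\hat\sigma|_I$, $[v]$, $[w]$,
$[\Lambda_s]$. By Besicovitch's differentiation theorem \cite[Ch.~2]{Ma}, at
$\hat\sigma$-almost every point $z_0$ of its domain, the density
$c(\lambda)=(d\lambda/d\hat\sigma)(z_0)$ exists and
$$|\lambda-c(\lambda)\hat\sigma|(B_r)=o(\hat\sigma(B_r)),\qquad r\to0,$$
where $B_r=\{z:|z-z_0|<r\}$. At $\hat\sigma$-almost every point also
$r^2=O(\hat\sigma(B_r))$, and $c(\hat\sigma|_I)=1$ if $z_0\in I$. Fix a
point $z_0$ with all these properties. It suffices to show that
$c(\hat\mu)\geq j$.

Since $r^2=O(\hat\sigma(B_r))$, there are $r_m\to0$ with
$\hat\sigma(B_{r_m})\leq8\hat\sigma(B_{r_m/2})$. For a function $g$ defined
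near $z_0$ put
$$S_mg(\zeta)=g(z_0+r_m\zeta)/\hat\sigma(B_{r_m}),\qquad|\zeta|<1.$$
Along a subsequence $[S_mu]$ tends weakly to a measure $\sigma'$, which is
not zero by the choice of $r_m$. Then $[S_mg]\to c([g])\sigma'$ for $g=v,w$,
and for $g=g_s$ if $z_0\notin I$. All these functions are non-negative, so
Lemma~\ref{comp} applies to their rescalings. In particular, either
$S_mu\to+\infty$ in measure, or $S_mu$ converges, together with its
gradient, to a subharmonic function $U\geq0$ with $[U]=\sigma'$. There are
two cases.
\vspace{.1in}

\noindent
(I) {\em $S_mu\to+\infty$, or $z_0\in I$.} If $z_0\in I$ and $U$ exists,
then $\sigma'$ is carried by the real axis. So $U$ is harmonic off the real
axis, symmetric, non-negative and not identically zero, and hence positive
off the real axis. In either event the limit of $S_mu$ is positive almost
everywhere. Since $v$ and $w$ vanish where $u>0$, it follows that $S_mv$ and
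$S_mw$ tend to $0$ in measure, and then in $L^1_\loc$ by Lemma~\ref{comp}.
Thus $c([v])=c([w])=0$, and (\ref{rel}) gives $c(\hat\mu)\geq j$.
\vspace{.1in}

\noindent
(II) {\em $S_mu\to U$ and $z_0\notin I$.} The set $\{\nabla U\neq0\}$ has
positive area, and $S_mg_s\to0$ in measure on it by Lemma~\ref{hankel}. So
along a subsequence $S_mg_s$ converges in $L^1_\loc$ to a non-negative
function which vanishes on a set of positive area and has Riesz charge
$c([g_s])\sigma'$. If $c([g_s])$ were negative, this function would be
superharmonic and not identically zero, contrary to the minimum principle.
Hence
$$0\leq c([g_s])=s-(s-k+1)c([v])-c([\Lambda_s])\leq s-(s-k+1)c([v]).$$
Letting $s\to\infty$ we get $c([v])\leq1$, and (\ref{rel}) gives
$c(\hat\mu)\geq k-1\geq j$.
\vspace{.1in}

This proves (\ref{goal}), and with it Lemma~\ref{local}.
\hfill$\Box$

\end{document}
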